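\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\TInn}{T^{\tau}_{\mathrm{Inn}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}

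\title{Stationary states, scaling groups and types of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Krajczok and So{\l}tan that a second countable compact quantum group whose scaling automorphisms are all inner is of Kac type. In fact, outside the Kac case all but countably many scaling automorphisms are properly outer, and every countable subgroup of $\R$ occurs as the set of parameters of the inner ones. The proof rests on the stationarity of the Haar state under the adjoint action. The same property yields a formula for the Haar measure of the semifinite part of $L^\infty(\G)$ in terms of the spectra of the Woronowicz operators, and thus representation-theoretic criteria for semifiniteness and for type III. Finally, we show that this measure is either zero or the reciprocal of an integer, and that all of these values occur.
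\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Haar state of a compact quantum group $\G$ need not be a trace. The defect is recorded by the positive matrices $\rho_u$ that Woronowicz attaches to the representations $u$ of $\G$. These give rise to two one-parameter groups of automorphisms of $L^\infty(\G)$: the modular group $\sigma$ and the scaling group $\tau$. Each of the two is trivial exactly when $\G$ is of Kac type.

We ask when these automorphisms are \emph{inner}. For $\sigma$ this is the problem of finding the type of $L^\infty(\G)$, which has been studied family by family: see \cite{Fim07} for infinite products, \cite{VV07,DFY14} for free quantum groups, and \cite{KS24} for constructions of injective factors of type III. To tell their examples apart, Krajczok and So{\l}tan introduced in \cite{KS24} an analog of Connes' $T$-invariant,
\[
\TInn(\G):=\{t\in\R:\tau_t\text{ is an inner automorphism of }L^\infty(\G)\}.
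\]
The modular group can be inner without being trivial, as it is for $SU_q(2)$. In \cite{KS23} they conjectured that the scaling group cannot:
\begin{quote}
\emph{if $\G$ is second countable and $\TInn(\G)=\R$, then $\G$ is of Kac type.}
\end{quote}
They verified this for several classes, among them the duals of type I discrete quantum groups, the $q$-deformations of compact semisimple Lie groups, and quantum groups such as $U_F^+$ whose duals satisfy a condition of i.c.c.\ type. As far as we know, the general case has remained open.

We prove the conjecture in Theorem~\ref{thm:scaling}, in a form that determines the range of the invariant. For second countable $\G$, the group $\TInn(\G)$ is $\R$ in the Kac case and countable otherwise, and every countable subgroup of $\R$ occurs.

The argument has a parallel in the work of Brannan, Chirvasitu and Viselter on lattices. They show that $\G$ is of Kac type if and only if $\widehat\G$ is a lattice in the Drinfeld double of $\G$, the invariant state on the homogeneous space $L^\infty(\G)$ being the Haar state \cite[Theorem 5.6]{BCV20}. They also deduce unimodularity from finite covolume, by applying the invariant state to a one-parameter group of unitaries and cancelling a non-zero scalar \cite[Theorem 5.1]{BCV20}. Outside the Kac case the Haar state is no longer invariant under the adjoint action, but it is still \emph{stationary}, a fact that goes back to Izumi \cite{Izu02}. Stationarity turns out to be enough for the cancellation.

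Applied to the modular group, stationarity gives a general answer to the question of semifiniteness. Let $z_\G$ be the largest central projection for which $L^\infty(\G)z_\G$ is semifinite, and let $h$ be the Haar state. To a representation $u$ we attach the probability measure
\[
\kappa_u:=\frac1{(\Tr\rho_u)^2}\sum_{j,k}\frac{\rho_k}{\rho_j}\,\delta_{\log(\rho_j\rho_k)}
\]
on $\R$, where the $\rho_j$ are the eigenvalues of $\rho_u$. We show that
\[
h(z_\G)=\lim_{R\to\infty}\ \inf_{u\text{ irreducible}}\kappa_u([-R,R]).
\]
This is a counterpart of the theorem of Moore and Schmidt that a real-valued cocycle is a coboundary exactly when it is tight \cite{MS80}. We are not aware of an earlier criterion of this kind that covers all compact quantum groups.

The paper is organized as follows.

Section~\ref{sec:prelim} fixes conventions and recalls the facts we use about compact quantum groups and intertwiners of automorphisms.

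In Section~\ref{sec:scaling} we prove the conjecture. One consequence is that a factor with countable outer automorphism group can be a direct summand of $L^\infty(\G)$ only in the Kac case (Corollary~\ref{cor:out}). This extends the exclusion of $B(\ell^2)$ obtained in \cite{KS24}.

Section~\ref{sec:semifinite} contains the formula for $h(z_\G)$, which is Theorem~\ref{thm:mass}. We also show that $L^\infty(\G)$ is of type III as soon as the spectrum of some $\rho_u$ is not symmetric under inversion (Proposition~\ref{prop:sym}).

In Section~\ref{sec:values} we find all possible values of $h(z_\G)$. By Theorem~\ref{thm:values} they are $0,1,\frac12,\frac13,\dots$. In particular, semifinite and type III summands can coexist in $L^\infty(\G)$.

\section{Preliminaries}\label{sec:prelim}

The facts on compact quantum groups listed here can be found in \cite[Chapters 1 and 2]{NT13}. Throughout, $\G$ is a compact quantum group, $M:=L^\infty(\G)$, and $h$ is the Haar state, which is normal and faithful on $M$. We put $\|x\|_2:=h(x^*x)^{1/2}$ and regard $M$ as a subspace of $L^2(\G)$. The set of classes of irreducible representations is $\Irr\G$, and $\G$ is \emph{second countable} if this set is countable.

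All representations are finite-dimensional and unitary. A representation $u\in B(H_u)\otimes M$ comes with a positive invertible operator $\rho_u\in B(H_u)$. These operators are compatible with intertwiners and direct sums, and they satisfy
\[
\rho_{u\otimes v}=\rho_u\otimes\rho_v,\qquad d_u:=\Tr\rho_u=\Tr\rho_u^{-1}.
\]
The quantum group is of \emph{Kac type} if $\rho_u=1$ for all $u$; in that case $h$ is a trace and $\tau$ is trivial. We shall use the two states
\[
\phi_u^{\pm}:=d_u^{-1}\Tr(\rho_u^{\pm1}\,\cdot\,)
\]
on $B(H_u)$.

We always write $u=\sum_{j,k}e_{jk}\otimes u_{jk}$ in an orthonormal eigenbasis of $\rho_u$, with eigenvalues $\rho_j$, and we set $\lambda_{jk}:=\log(\rho_j\rho_k)$. The coefficients $u_{jk}$ of the irreducible representations form a basis of the $\sigma$-weakly dense $*$-subalgebra $\Pol(\G)\subseteq M$. The modular and scaling groups are given by
\begin{equation}\label{eq:groups}
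\sigma_t(u_{jk})=(\rho_j\rho_k)^{it}u_{jk},\qquad \tau_t(u_{jk})=(\rho_j/\rho_k)^{it}u_{jk}.
\end{equation}
The KMS condition takes the form
\begin{equation}\label{eq:kms}
h(u_{jk}x)=\rho_j\rho_k\,h(xu_{jk})\qquad(\forall x\in M),
\end{equation}
and for \emph{irreducible} $u$ the orthogonality relations give
\begin{equation}\label{eq:orth}
h(u_{jk}^*u_{jk})=\rho_j^{-1}/d_u.
\end{equation}
It is convenient to combine $\sigma$ and $\tau$ into the action $\theta_{a,b}:=\sigma_{(a+b)/2}\,\tau_{(a-b)/2}$ of $\R^2$. Then $\sigma_t=\theta_{t,t}$, $\tau_t=\theta_{t,-t}$ and
\begin{equation}\label{eq:theta}
(\id\otimes\theta_{a,b})(u)=(\rho_u^{ia}\otimes1)\,u\,(\rho_u^{ib}\otimes1).
\end{equation}

\begin{defn}
The space of \emph{intertwiners} of an automorphism $\theta$ of $M$ is
\[
\I(\theta):=\{w\in M: wx=\theta(x)w\text{ for all }x\in M\}.
\]
We call $\theta$ \emph{properly outer} if $\I(\theta)=\{0\}$.
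\end{defn}

Thus $\theta$ is inner if and only if $\I(\theta)$ contains a unitary. Directly from the definition,
\begin{equation}\label{eq:product}
w\in\I(\theta),\ w'\in\I(\theta')\ \Longrightarrow\ w'^*w\in\I(\theta'^{-1}\theta).
\end{equation}

Lastly, we recall the following from \cite[Theorem VIII.3.14]{Tak03}. For a central projection $z$, the algebra $Mz$ is semifinite if and only if there is a self-adjoint operator $\beta$ affiliated with $Mz$ such that $\sigma_t=\Ad e^{it\beta}$ on $Mz$ for all $t$. The largest such projection is denoted by $z_\G$, so that $M(1-z_\G)$ is of type III.

\section{Inner scaling automorphisms}\label{sec:scaling}

The goal of this section is the following strong form of the conjecture of \cite{KS23}.

\begin{thm}\label{thm:scaling}
Let $\G$ be a second countable compact quantum group that is not of Kac type. Then $\tau_t$ is properly outer for all but countably many $t\in\R$. In particular, $\TInn(\G)$ is countable.

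Conversely, every countable subgroup of $\R$ equals $\TInn(\G)$ for some such $\G$.
\end{thm}

\subsection{Stationarity and intertwiners}

We start from a known consequence of the KMS condition. Its case $X=1\otimes x$ is the stationarity of $h$ under the adjoint action, cf.~\cite{Izu02}.

\begin{lem}\label{lem:stat}
For every representation $u$ and every $X\in B(H_u)\otimes M$ we have
\[
(\phi_u^+\otimes h)(u^*Xu)=(\phi_u^-\otimes h)(X).
\]
In particular,
\begin{equation}\label{eq:stat}
\sum_{j,k}\frac{\rho_k}{d_u}\,h(u_{jk}^*xu_{jk})=h(x)\qquad(\forall x\in M).
\end{equation}
\end{lem}

\begin{proof}
We may take $X=e_{jl}\otimes x$. By \eqref{eq:kms} and the unitarity of $u$, the left-hand side is
\[
\sum_k\frac{\rho_k}{d_u}\,h(u_{jk}^*xu_{lk})=\frac{\rho_l^{-1}}{d_u}\sum_k h(u_{lk}u_{jk}^*x)=\delta_{jl}\,\frac{\rho_l^{-1}}{d_u}\,h(x).\qedhere
\]
\end{proof}

The next lemma is a cancellation argument resembling that of \cite[Theorem 5.1]{BCV20}.

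\begin{lem}\label{lem:cancel}
Suppose that $w\in\I(\theta_{a,b})$ and $h(w)\neq0$. Then
\[
\Tr\rho_u^{-1-ia}=\Tr\rho_u^{1+ib}
\]
for every representation $u$.
\end{lem}

\begin{proof}
By \eqref{eq:theta} we have $(1\otimes w)u=(\rho_u^{ia}\otimes1)u(\rho_u^{ib}\otimes w)$, that is,
\[
u^*(\rho_u^{-ia}\otimes w)u=\rho_u^{ib}\otimes w.
\]
Applying $\phi_u^+\otimes h$ and using Lemma~\ref{lem:stat} gives $\phi_u^-(\rho_u^{-ia})h(w)=\phi_u^+(\rho_u^{ib})h(w)$. Now cancel $h(w)$.
\end{proof}

An intertwiner may well have $h(w)=0$. To reach all intertwiners, we apply the lemma to their products.

\begin{prop}\label{prop:count}
Let $a,b\in\R$. Suppose that for some representation $u$ the function
\[
g(t):=\Tr\rho_u^{-1-iat}-\Tr\rho_u^{1+ibt}\qquad(t\in\R)
\]
is not identically zero. Then the set $E:=\{t\in\R:\I(\theta_{at,bt})\ne\{0\}\}$ has cardinality at most $\max(\aleph_0,|\Irr\G|)$.
\end{prop}

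\begin{proof}
As $g$ is real analytic, its zero set $D$ is countable. We have $0\in D$, and $D=-D$ because $g(-t)=\overline{g(t)}$. By Zorn's lemma there is a maximal subset $E_0\subseteq E$ such that $t-t'\notin D$ for all distinct $t,t'\in E_0$. Maximality implies $E\subseteq E_0+D$.

For each $t\in E_0$ choose a non-zero $w_t\in\I(\theta_{at,bt})$. If $t\neq t'$, then $w_{t'}^*w_t$ belongs to $\I(\theta_{a(t-t'),b(t-t')})$ by \eqref{eq:product}, while $g(t-t')\ne0$. Lemma~\ref{lem:cancel} forces $h(w_{t'}^*w_t)=0$. So $(w_t)_{t\in E_0}$ is an orthogonal family of non-zero vectors in $L^2(\G)$, a Hilbert space of dimension at most $\max(\aleph_0,|\Irr\G|)$.
\end{proof}

\subsection{Proof of the conjecture}

For the converse half of the theorem we use crossed products by groups of scaling automorphisms, as is done in \cite{KS24}.

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Choose $u$ with $\rho_u\neq1$ and take $(a,b)=(1,-1)$ in Proposition~\ref{prop:count}. Then
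\[
g(t)=\sum_j(\rho_j^{-1}-\rho_j)\rho_j^{-it},\qquad g'(0)=i\sum_j(\rho_j-\rho_j^{-1})\log\rho_j .
\]
Every term of the last sum is non-negative, and at least one is positive. Hence $g\not\equiv0$, and the first assertion follows.

For the converse, fix $p,q\in(0,1)$ with $\log p/\log q$ irrational, and let $\G_0:=SU_p(2)\times SU_q(2)$. Recall that the phase of the normal generator $\gamma$ of $L^\infty(SU_q(2))\cong B(\ell^2)\,\overline\otimes\,L^\infty(\mathbb T)$ is a central unitary. By \eqref{eq:groups}, $\tau_t$ multiplies it by $q^{2it}$ or $q^{-2it}$. So for each $t\ne0$ there is a central unitary $\zeta\in L^\infty(\G_0)$ with $\tau_t(\zeta)=c\zeta$ for a scalar $c\neq1$. Any $w\in\I(\tau_t)$ then satisfies $\zeta w=w\zeta=c\zeta w$, whence $w=0$. Thus all non-trivial scaling automorphisms of $\G_0$ are properly outer.

Let $\Lambda\le\R$ be a countable subgroup, acting on $\G_0$ through $\tau$. The crossed product
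\[
L^\infty(\G):=L^\infty(\G_0)\rtimes\Lambda
\]
defines a second countable compact quantum group, not of Kac type, in which the canonical unitaries $y_r$, $r\in\Lambda$, are group-like \cite{Wan95}. Its scaling group extends that of $\G_0$ and fixes every $y_r$. Therefore $\tau_r=\Ad y_r$ for $r\in\Lambda$.

Now let $t\notin\Lambda$ and $w\in\I(\tau_t)$. Write $P$ for the canonical expectation onto $L^\infty(\G_0)$, and put $w_r:=P(wy_r^*)$. For $x\in L^\infty(\G_0)$ we get
\[
\tau_t(x)w_r=P(wxy_r^*)=w_r\tau_r(x).
\]
Hence $w_r$ is an intertwiner of the properly outer automorphism $\tau_{t-r}$ of $L^\infty(\G_0)$. All the Fourier coefficients $w_r$ therefore vanish, and $w=0$. This shows that $\TInn(\G)=\Lambda$.
\end{proof}

\begin{rem}
Without second countability, the proof gives $|\TInn(\G)|\le\max(\aleph_0,|\Irr\G|)$ whenever $\G$ is not of Kac type. This is sharp, since the construction above works for every subgroup $\Lambda\le\R$ with the discrete topology, including $\R$ itself.
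\end{rem}

\subsection{Consequences}

Together with \cite[Theorem 5.6]{BCV20}, the theorem gives the following.

\begin{cor}
For a second countable compact quantum group $\G$, the following conditions are equivalent:
\begin{enumerate}
\item $\G$ is of Kac type;
\item $\widehat\G$ is a lattice in the Drinfeld double of $\G$;
\item $\tau_t$ is inner for all $t\in\R$;
\item $\tau_t$ has a non-zero intertwiner for uncountably many $t\in\R$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:out}
Let $\G$ be second countable. If $M$ has a direct summand that is a factor with countable outer automorphism group, then $\G$ is of Kac type. In particular, $M$ has no direct summand isomorphic to $B(\ell^2)$, or to $N\,\overline\otimes\,B(\ell^2)$ for a $\mathrm{II}_1$ factor $N$ with property (T).
\end{cor}

\begin{proof}
Let $Mz$ be the summand. Each $\tau_t(z)$ is a minimal central projection, so it is either equal or orthogonal to $z$. By continuity, $\tau_t(z)=z$ for all $t$. The resulting homomorphism $\R\to\Out(Mz)$ has uncountable kernel. For $t$ in the kernel, a unitary of $Mz$ implementing $\tau_t$ is a non-zero element of $\I(\tau_t)$. By Theorem~\ref{thm:scaling}, $\G$ is of Kac type, and in particular $M$ is finite.

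The factors in the last assertion are infinite and have countable outer automorphism groups. In the second case this holds because both $\Out(N)$ and the fundamental group of $N$ are countable \cite{Con80}.
\end{proof}

The scaling group remains outer even after modular automorphisms are divided out.

\begin{cor}
Let $\G$ be second countable and not of Kac type. For all but countably many $t\in\R$, none of the automorphisms $\tau_t\sigma_r$, $r\in\R$, is inner.
\end{cor}

\begin{proof}
The unitary antipode $\mathsf R$ is an involutive $*$-anti-automorphism of $M$ that sends $u_{jk}$ to a multiple of $u_{kj}^*$. Hence $\mathsf R\,\theta_{a,b}\,\mathsf R=\theta_{-b,-a}$. If $\theta_{a,b}=\Ad v$, then $\theta_{-b,-a}=\Ad\mathsf R(v)^*$, and so $\tau_{a-b}=\theta_{a,b}\theta_{-b,-a}$ is inner. Since $\tau_t\sigma_r=\theta_{r+t,r-t}$, this automorphism can be inner only if $2t\in\TInn(\G)$.
\end{proof}

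\section{The semifinite part}\label{sec:semifinite}

We now turn to the modular group. From here on no countability assumption is made.

\begin{defn}
For a representation $u$, let $\nu_u^\pm$ be the distribution of $\log\rho_u$ in the state $\phi_u^\pm$, and set
\[
\kappa_u:=\nu_u^-*\nu_u^+=\sum_{j,k}\frac{\rho_j^{-1}\rho_k}{d_u^2}\,\delta_{\lambda_{jk}}.
\]
\end{defn}

For irreducible $u$, equation \eqref{eq:orth} expresses this measure through the Haar state:
\begin{equation}\label{eq:kappa}
\kappa_u=\sum_{j,k}\frac{\rho_k}{d_u}\,h(u_{jk}^*u_{jk})\,\delta_{\lambda_{jk}}.
\end{equation}
Note also that for every $u$ the positive operators $(\rho_k/d_u)\,u_{jk}^*u_{jk}$ sum to $1$.

\begin{thm}\label{thm:mass}
For every compact quantum group $\G$ we have
\[
h(z_\G)=\lim_{R\to\infty}\ \inf_{u\in\Irr\G}\kappa_u([-R,R]).
\]
In particular, $M$ is semifinite if and only if the family $(\kappa_u)_{u\in\Irr\G}$ is tight, and $M$ is of type III if and only if the infimum is zero for every $R$.
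\end{thm}

The infimum is non-decreasing in $R$, so the limit exists. We treat the two inequalities separately.

\subsection{From semifiniteness to tightness}

\begin{lem}\label{lem:tail}
For every $\e>0$ there is $R>0$ such that every representation $u$ satisfies
\[
\sum_{|\lambda_{jk}|>R}\frac{\rho_k}{d_u}\,h(z_\G u_{jk}^*u_{jk})\le\e .
\]
\end{lem}

\begin{proof}
Write $z:=z_\G$, and let $\beta$ be self-adjoint and affiliated with $Mz$, with $\sigma_t=\Ad e^{it\beta}$ on $Mz$. By \eqref{eq:groups},
\[
f(\beta)u_{jk}=u_{jk}f(\beta+\lambda_{jk})
\]
for all bounded Borel functions $f$, the functional calculus being taken in $Mz$. Moreover, $u_{jk}^*u_{jk}$ is $\sigma$-invariant and hence commutes with every $f(\beta)$.

Let $f$ be the indicator function of $\R\setminus[-R/2,R/2]$, with $R$ so large that $p:=f(\beta)$ satisfies $h(p)\le\e/2$. If $|\lambda_{jk}|>R$, then $f(s)+f(s+\lambda_{jk})\ge1$ for all $s\in\R$, and therefore
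\[
z\,u_{jk}^*u_{jk}\le u_{jk}^*u_{jk}\big(f(\beta)+f(\beta+\lambda_{jk})\big)=u_{jk}^*u_{jk}\,p+u_{jk}^*\,p\,u_{jk}.
\]
The two terms on the right are positive for all $j,k$. Multiply by $\rho_k/d_u$, apply $h$, and sum, extending the sum on the right to all pairs $(j,k)$. By \eqref{eq:stat} the right-hand side becomes $2h(p)\le\e$.
\end{proof}

\subsection{Invariant vectors}

For the other inequality we have to construct the operator $\beta$. It will come from an invariant vector for the following averaging operators.

Let $\mathcal V$ be the space of bounded norm-continuous functions $F:\R\to M$ such that
\[
\|F\|^2:=\int_\R\|F(s)\|_2^2\,ds<\infty,
\]
viewed as a subspace of the Hilbert space $L^2(\R;L^2(\G))$. For a representation $u$ and $F\in\mathcal V$, put
\[
(T_uF)(s):=\sum_{j,k}\frac{\rho_k}{d_u}\,u_{jk}^*F(s+\lambda_{jk})u_{jk}.
\]
Grouping the indices according to the eigenspaces of $\rho_u$ shows that $T_u$ depends only on the equivalence class of $u$. From the formula we read off
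\begin{equation}\label{eq:fusion}
T_{u\oplus v}=\frac{d_uT_u+d_vT_v}{d_u+d_v},\qquad T_{u\otimes v}=T_vT_u.
\end{equation}

\begin{lem}\label{lem:contraction}
Each $T_u$ is a contraction of $\mathcal V$. If $T_uF=F$, then
\begin{equation}\label{eq:cov}
F(s+\lambda_{jk})u_{jk}=u_{jk}F(s)\qquad(\forall s\in\R,\ \forall j,k).
\end{equation}
\end{lem}

\begin{proof}
Define two maps $V,V'$ from $\mathcal V$ to $\bigoplus_{j,k}\mathcal V$ by
\[
(VF)_{jk}(s):=\Big(\frac{\rho_k}{d_u}\Big)^{1/2}u_{jk}F(s),\qquad
(V'F)_{jk}(s):=\Big(\frac{\rho_k}{d_u}\Big)^{1/2}F(s+\lambda_{jk})u_{jk}.
\]
The first is isometric because $u$ is unitary. The second is isometric by the translation invariance of Lebesgue measure and \eqref{eq:stat}. For $F,F'\in\mathcal V$ we have $\langle T_uF,F'\rangle=\langle V'F,VF'\rangle$, so $T_u$ is a contraction.

If $T_uF=F$, then $\langle V'F,VF\rangle=\|F\|^2$, which forces $V'F=VF$. Since $F$ is continuous and $h$ is faithful, this is \eqref{eq:cov}.
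\end{proof}

Let $B\subseteq M$ be the $\sigma$-weak closure of the algebra of $\sigma$-invariant elements of $\Pol(\G)$. That algebra is spanned by the coefficients $u_{jk}$ of irreducible representations for which $\lambda_{jk}=0$.

\begin{lem}\label{lem:median}
Let $F:\R\to B_+$ be norm-continuous, with the integrals $\int_a^bF(s)\,ds$ bounded uniformly in $a<b$. Suppose that \eqref{eq:cov} holds for all irreducible $u$. Then $F(s)=F(s)z_\G$ for all $s\in\R$.
\end{lem}

\begin{proof}
By the case $\lambda_{jk}=0$ of \eqref{eq:cov}, $F$ takes values in the center of $B$. So do the strong integrals
\[
G(s):=\int_{-\infty}^sF(r)\,dr,\qquad e:=\int_\R F(r)\,dr .
\]
Integrating \eqref{eq:cov}, we see that $G$ also satisfies \eqref{eq:cov} and that $e$ is central in $M$. Let $z$ be the support of $e$. Since $F$ is positive and continuous, $F(s)=F(s)z$ for all $s$. It remains to prove that $Mz$ is semifinite.

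We take the median of the distribution function $G$. Let $p(s)\le z$ be the spectral projection of $2G(s)-e$ for the interval $(0,\infty)$. All of these operators commute, and $G(s)$ increases from $0$ to $e$. Hence $p(s)$ increases from $0$ to $z$ as $s$ runs from $-\infty$ to $\infty$. Since
\[
\big(2G(s+\lambda_{jk})-e\big)u_{jk}=u_{jk}\big(2G(s)-e\big),
\]
the Borel functional calculus gives $p(s+\lambda_{jk})u_{jk}=u_{jk}p(s)$.

The self-adjoint operator $\beta:=\int s\,dp(s)$ is affiliated with $Mz$, and the last identity yields
\[
e^{it\beta}u_{jk}e^{-it\beta}=e^{it\lambda_{jk}}u_{jk}z=\sigma_t(u_{jk}z).
\]
Thus $\sigma_t=\Ad e^{it\beta}$ on $Mz$, and $z\le z_\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Put $c(R):=\inf_{u\in\Irr\G}\kappa_u([-R,R])$. With $\e$ and $R$ as in Lemma~\ref{lem:tail}, equation \eqref{eq:kappa} gives for every irreducible $u$
\[
\kappa_u([-R,R])\ge\sum_{|\lambda_{jk}|\le R}\frac{\rho_k}{d_u}\,h(z_\G u_{jk}^*u_{jk})\ge h(z_\G)-\e .
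\]
Hence $\lim_Rc(R)\ge h(z_\G)$.

Conversely, fix $R>0$. Choose a compactly supported $1$-Lipschitz function $f:\R\to[0,1]$ that equals $1$ on $[-R,R]$, and put $F_0(s):=f(s)1$. Then
\[
(T_uF_0)(s)=\sum_{j,k}f(s+\lambda_{jk})\,\frac{\rho_k}{d_u}\,u_{jk}^*u_{jk}.
\]
Let $\mathcal K_0$ be the convex hull of $\{T_uF_0:u\in\Irr\G\}$. By \eqref{eq:fusion}, $\mathcal K_0$ is invariant under every $T_u$. Each $F\in\mathcal K_0$ has the following properties, the last one by \eqref{eq:kappa}:
\begin{enumerate}
\item[(a)] $F(s)\in B$ and $0\le F(s)\le1$ for all $s$;
\item[(b)] $F$ is $1$-Lipschitz for the operator norm;
\item[(c)] $\int_a^bF(s)\,ds\le\big(\int_\R f\big)1$ for all $a<b$;
\item[(d)] $h(F(0))\ge c(R)$.
\end{enumerate}

Let $\mathcal K$ be the closure of $\mathcal K_0$ in $L^2(\R;L^2(\G))$. By (b), a Cauchy sequence in $\mathcal K_0$ is uniformly Cauchy as a sequence of $L^2(\G)$-valued functions. The unit ball of $M$ is complete for $\|\cdot\|_2$, and on this ball $\|\cdot\|_2$-convergence implies $\sigma$-weak convergence. Consequently every element of $\mathcal K$ is represented by a function in $\mathcal V$ satisfying (a)--(d). By Lemma~\ref{lem:contraction}, $\mathcal K$ is invariant under every $T_u$.

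The closed convex set $\mathcal K$ has a unique element $F$ of minimal norm. As the $T_u$ are contractions, they all fix $F$. Lemmas~\ref{lem:contraction} and~\ref{lem:median} now show that $F(0)=F(0)z_\G$, and so $F(0)\le z_\G$ by (a). From (d) we conclude that $c(R)\le h(z_\G)$.
\end{proof}

\subsection{Symmetry of the spectra}

We call $\rho_u$ \emph{symmetric} if $\rho_u$ and $\rho_u^{-1}$ have the same eigenvalues, counted with multiplicity. Krajczok derived this property from a subexponential growth condition \cite{Kra19}. It also follows from the presence of a semifinite summand.

\begin{prop}\label{prop:sym}
If $z_\G\ne0$, then $\rho_u$ is symmetric for every $u$. Equivalently, $\nu_u^-$ is the reflection of $\nu_u^+$.
\end{prop}

\begin{proof}
With $\beta$ as in the proof of Lemma~\ref{lem:tail}, the element $e^{it\beta}\in Mz_\G$ belongs to $\I(\sigma_t)$, and $h(e^{it\beta})\to h(z_\G)>0$ as $t\to0$. By Lemma~\ref{lem:cancel},
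\[
\Tr\rho_u^{-1-it}=\Tr\rho_u^{1+it}
\]
for all small $t$, hence for all $t\in\R$ by analyticity. Comparing the coefficients of $\alpha^{it}$ for $\alpha>0$ shows that $\alpha$ and $\alpha^{-1}$ have the same multiplicity in $\rho_u$.
\end{proof}

\section{The size of the semifinite part}\label{sec:values}

The measure $\kappa_u$ is the law of a sum of two \emph{independent} random variables. This restricts the limit in Theorem~\ref{thm:mass} severely.

\begin{thm}\label{thm:values}
For every compact quantum group $\G$ we have
\[
h(z_\G)\in\{0\}\cup\{1/n:n=1,2,3,\dots\}.
\]
Each of these values is attained by a compact matrix quantum group.
\end{thm}

In particular, $M$ is semifinite as soon as $h(z_\G)>\frac12$.

\subsection{Restriction on the values}

The idea is that, for a suitable $u$, being at distance at most $R$ is almost an equivalence relation on $(\R,\nu_u^+)$, all of whose classes have measure close to $h(z_\G)$.

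\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:values}]
Assume that $c:=h(z_\G)>0$ and let $0<\e<1$. Choose $R$ as in Lemma~\ref{lem:tail}. By Theorem~\ref{thm:mass} there is an irreducible $u$ with $\kappa_u([-2R,2R])\le c+\e$. Put $\nu:=\nu_u^+$, and define two finitely supported measures on $\R^2$ by
\begin{align*}
m&:=\sum_{j,k}\frac{\rho_k}{d_u}\,h(u_{jk}^*u_{jk})\,\delta_{(-\log\rho_j,\,\log\rho_k)},\\
m'&:=\sum_{j,k}\frac{\rho_k}{d_u}\,h(z_\G u_{jk}^*u_{jk})\,\delta_{(-\log\rho_j,\,\log\rho_k)}.
\end{align*}
Then $0\le m'\le m$, and $m=\nu\times\nu$ by \eqref{eq:orth} and Proposition~\ref{prop:sym}. Since $\sum_ju_{jk}^*u_{jk}=1$, the second marginal of $m'$ is $c\nu$.

Let $\chi$ and $\chi'$ be the indicator functions of $\{|x-y|\le R\}$ and $\{|x-y|\le2R\}$, respectively. Our choices of $R$ and $u$ say that $\int(1-\chi)\,dm'\le\e$ and $\int\chi'\,dm\le c+\e$. Hence
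\begin{equation}\label{eq:chi}
c-\e\le\int\chi\,dm\le\int\chi'\,dm\le c+\e .
\end{equation}
Below, $\|\cdot\|_1$ is the norm of $L^1(m)$.

Consider the degree function $D(y):=\int\chi(x,y)\,d\nu(x)$. For every atom $y$ of $\nu$,
\[
D(y)\,\nu(\{y\})\ge c\,\nu(\{y\})-m'\big(\{(x,y):|x-y|>R\}\big).
\]
Summing over $y$ gives $\int(c-D)_+\,d\nu\le\e$. Also $\int(D-c)\,d\nu\le\e$ by \eqref{eq:chi}, and therefore $\int|D-c|\,d\nu\le3\e$.

Let $K$ be the self-adjoint operator on $L^2(\nu)$ with kernel $\chi$, and let $\chi_2$ be the kernel of $K^2$. The triangle inequality gives $\chi_2(x,y)\le D(y)\chi'(x,y)$. Moreover,
\[
\int\chi_2\,dm=\int D^2\,d\nu=\int D(y)\chi(x,y)\,dm .
\]
Regarding $D$ as a function of the second variable, we obtain from \eqref{eq:chi}
\begin{align*}
\|D\chi'-\chi_2\|_1&=\int D\,(\chi'-\chi)\,dm\le2\e,\\
\|D\chi'-c\chi\|_1&\le\|D-c\|_1+\|\chi'-\chi\|_1\le5\e .
\end{align*}
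Thus $\|\chi_2-c\chi\|_1\le7\e$. Since $|\chi_2-c\chi|\le1$, the squared Hilbert--Schmidt norm of $K^2-cK$ is at most $7\e$. That of $K$ is $\int\chi\,dm$. So the eigenvalues $\mu_l\in[-1,1]$ of $K$ satisfy
\[
\sum_l\mu_l^2(\mu_l-c)^2\le7\e,\qquad\Big|\sum_l\mu_l^2-c\Big|\le\e .
\]

Let $n$ be the number of eigenvalues greater than $c/2$. Then $n\le8/c^2$, and
\[
\sum_{\mu_l\le c/2}\mu_l^2\le\frac{28\e}{c^2},\qquad\sum_{\mu_l>c/2}(\mu_l-c)^2\le\frac{28\e}{c^2}.
\]
Using $|\mu_l^2-c^2|\le2|\mu_l-c|$ and the Cauchy--Schwarz inequality, we arrive at
\[
|nc^2-c|\le\e+\frac{28\e}{c^2}+\frac{2\sqrt{28n\e}}{c}.
\]
The right-hand side tends to $0$ with $\e$. Hence $1/c$ is a limit of integers, and so is an integer.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:values}]
The value $1$ is attained in the Kac case. For the value $0$, take a free unitary quantum group $U_F^+$ that is not of Kac type. All tensor powers of its fundamental representation $u$ are irreducible \cite{Ban97}, and $\kappa_{u^{\otimes r}}=\kappa_u^{*r}$. As $\kappa_u$ is not a point mass, $\kappa_u^{*r}([-R,R])\to0$ for every $R$. So $z_\G=0$, in agreement with \cite{DFY14}.

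Now let $n\ge2$. Fix an integer $N\ge3$, and let $q\in(0,1)$ satisfy $q+q^{-1}=N$. By \cite{BdRV06}, $O_N^+$ is monoidally equivalent to $SU_{-q}(2)$. Hence so are
\[
\HH:=(O_N^+)^n\qquad\text{and}\qquad\HH':=SU_{-q}(2)\times(O_N^+)^{n-1}.
\]
Let $\WW:=\HH\rtimes\Z/n\Z$, where $\Z/n\Z$ permutes the factors cyclically. This is a compact matrix quantum group of Kac type. By Tannaka--Krein duality, the unitary fiber functor
\[
\Rep\WW\xrightarrow{\ \mathrm{restriction}\ }\Rep\HH\simeq\Rep\HH'\longrightarrow\mathrm{Hilb}
\]
defines a compact matrix quantum group $\G$ with $\Rep\G\simeq\Rep\WW$.

The restriction functor preserves quantum dimensions, because $\WW$ and $\HH$ are both of Kac type. It therefore preserves standard solutions of the conjugate equations, and the images of these solutions under a fiber functor determine the Woronowicz operators. So for $u\in\Rep\G$, the operator $\rho_u$ equals that of the corresponding representation of $\HH'$.

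The irreducible representations of $\HH'$ are labeled by tuples $(m_1,\dots,m_n)$ of non-negative integers. For such a tuple, the Woronowicz operator is a multiple of that of the spin $m_1/2$ representation of $SU_{-q}(2)$, in the sense of direct sums. The quantum dimension is invariant under permutations of the tuple. Put $\ell:=\log q^{-1}$. For the spin $m/2$ representation, the measure $\nu^+$ is the law $\nu_m$ of $m\ell-2\ell J_m$, where $J_m\in\{0,\dots,m\}$ takes the value $r$ with probability proportional to $q^{2r}$. The measure $\nu^-$ is its reflection $\check\nu_m$. The variables $J_m$ form a tight family, since $J_m\ge r$ has probability at most $q^{2r}$.

The category $\Rep\WW$ is the $\Z/n\Z$-equivariantization of $\Rep\HH$. Hence each of its irreducible objects restricts to a multiple of the sum over a single cyclic orbit of tuples, and by induction of representations every orbit occurs. If $u\in\Irr\G$ lies over the orbit of $(m_1,\dots,m_n)$, it follows that
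\[
\kappa_u=\frac1{n^2}\sum_{j,k=1}^n\check\nu_{m_j}*\nu_{m_k}.
\]
Here $\check\nu_{m_j}*\nu_{m_k}$ is the translate by $(m_k-m_j)\ell$ of a member of a fixed tight family.

The $n$ terms with $j=k$ show that the limit in Theorem~\ref{thm:mass} is at least $1/n$. On the other hand, for fixed $R$, the mass that the remaining terms give to $[-R,R]$ tends to $0$ as $\min_{j\ne k}|m_j-m_k|\to\infty$. The limit is therefore exactly $1/n$.
\end{proof}

Theorem~\ref{thm:values} suggests that a non-zero $z_\G$ might always be the support projection of an open quantum subgroup of finite index. We do not know whether this is the case.

\end{document}
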